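\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Capable nilpotent products without basic commutators]{Capable nilpotent products of cyclic groups without basic commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20D15, Secondary 20F12, 20F40}

\begin{abstract}
We give a short proof of Magidin's theorem that, for $k<p$, a
$k$-nilpotent product of nontrivial cyclic $p$-groups is a central
factor group exactly when at least two of the factors have the largest
order. The proof compares coefficients of words in a truncated ring and
needs no normal form for the group. The method also covers $k=p$. The
necessary condition for $p$-groups of arbitrary class is derived
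directly from the Hall--Petrescu formula.
\end{abstract}

\maketitle

\section{Introduction}

P.~Hall's program for classifying finite $p$-groups~\cite{hall} led him
to ask which groups arise by factoring out the center of another group.
The customary name for them is due to M.~Hall and Senior~\cite{senior}.

\begin{definition}
A group is \textit{capable} if it is isomorphic to $H/Z(H)$ for some
group~$H$.
\end{definition}

Baer~\cite{baer} showed that a direct sum of cyclic groups of orders
$1<p^{\alpha_1}\leq\cdots\leq p^{\alpha_r}$ is capable precisely when
$r>1$ and $\alpha_{r-1}=\alpha_r$. Magidin~\cite{magone} extended this
criterion to the $k$-nilpotent product of the same groups, for every
$k<p$. He also proved that $r>1$ and
$\alpha_r\leq\alpha_{r-1}+\lfloor\frac{k-1}{p-1}\rfloor$ are necessary
for the capability of any $p$-group of class~$k$ with generators of
these orders, and sufficient for the nilpotent product when $k=p=2$.
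The sequel~\cite{magtwo} repairs a gap in the case $k<p$ and treats
$k=p$ for all primes.

Those proofs of sufficiency rest on the theory of basic commutators.
They use Struik's normal forms for nilpotent
products~\cite{struikone,struiktwo}, together with a rewriting
procedure, drawn from work of Ward~\cite{ward} and
Hurley~\cite{hurley}, which locates the least basic commutator in the
expansion of a commutator of two others. The varietal extension
in~\cite{parvizi} also depends on Struik's results.

Here we replace commutators by words in a ring. Commuting with a
generator then becomes a rule for moving one letter from the front of a
word to the back, and the required vanishing can be read off from the
coefficients. A short Lie ring identity carries the conclusion back to
the group. Besides the elementary properties of the lower central
series, the only result we quote is the Hall--Petrescu formula, and it
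is used only for necessity.

The tools are classical. The substitution $x\mapsto 1+X$ is due to
Magnus~\cite{magnus}; Lemma~\ref{lem:commute} is the usual computation
of the centralizer of a letter in a free ring; and Lemma~\ref{lem:dsw}
is a form of the Dynkin--Specht--Wever lemma (see
\cite[Chapter~5]{mks}). Building a witness to capability by making the
relators central is a standard device, used in \cite[\S6]{magone}. For
necessity we keep the strategy of \cite[\S3]{magone}, which is to bound
the exponents of the lower central terms and then move a power across a
commutator, but we carry it out in one lemma. The theorems themselves
are Magidin's; what we offer is the proofs. The question of sufficiency
for $k>p$, raised in~\cite{magone}, is not addressed.

Section~\ref{sec:defs} fixes notation. Section~\ref{sec:nec} proves the
necessary condition (Theorem~\ref{thm:nec}), Section~\ref{sec:small}
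the generalization of Baer's Theorem (Theorem~\ref{thm:small}), and
Section~\ref{sec:kp} the criterion for $k=p$, including $p=2$
(Theorem~\ref{thm:kp}).

\section{Definitions and notation}\label{sec:defs}

Throughout, $p$ is a prime and $k$ a positive integer. We write $e$ for
the identity of a group, $[x,y]=x^{-1}y^{-1}xy$, and
$[x,y,z]=[[x,y],z]$, and similarly for longer commutators. The lower
central series of $H$ is $H_1=H$, $H_{n+1}=[H_n,H]$. The following facts
are standard (see \cite[Chapter~5]{mks}):
\begin{itemize}
\item $[H_m,H_n]\subseteq H_{m+n}$, and the commutator makes
$\bigoplus_n H_n/H_{n+1}$ a Lie ring;
\item if $S$ generates $H$, then the left-normed commutators of
weight~$n$ in elements of $S$ generate $H_n$ modulo $H_{n+1}$.
\end{itemize}
The \textit{Hall--Petrescu formula} \cite[III.9.4]{huppert} states that
for group elements $x,y$ and an integer $n\geq1$ there are
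$c_i\in\langle x,y\rangle_i$ with
\begin{equation}\label{eq:hp}
x^ny^n=(xy)^n\,c_2^{\binom n2}c_3^{\binom n3}\cdots c_n^{\binom nn}.
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:binom}
i\binom ni=n\binom{n-1}{i-1}.
\end{equation}

\begin{definition}
The \textit{$k$-nilpotent product} of cyclic groups $C_1,\ldots,C_r$ is
$F/F_{k+1}$, where $F=C_1*\cdots*C_r$ is their free product.
\end{definition}

This group maps onto $C_1\times\cdots\times C_r$, so the generators of
the $C_i$ keep their orders in it.

\section{A necessary condition}\label{sec:nec}

The following lemma takes the place of the estimates in
\cite[\S3]{magone}. Bounds of this kind on the orders of products and
commutators go back to Easterfield~\cite{easterfield}.

\begin{lemma}\label{lem:power}
Let $a\geq0$ be an integer, and let $H$ be generated by a set $S$ such
that $s^{p^a}\in Z(H)$ for all but at most one $s\in S$. Put
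$n_d=p^{a+\lfloor d/(p-1)\rfloor}$. Then for all $d\geq0$ and $j\geq2$:
\begin{itemize}
\item[(i)] $[u^{n_d},v]\equiv[u,v]^{n_d}\pmod{H_{j+d+1}}$ whenever
$u,v\in H$ and $[u,v]\in H_j$;
\item[(ii)] $c^{n_d}\in H_{j+d+1}$ for every $c\in H_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $d$, and write $n=n_d$. The first step is to show
that
\begin{equation}\label{eq:split}
(uc)^n\equiv u^nc^n\pmod{H_{j+d+1}}\qquad(u\in H,\ c\in H_j).
\end{equation}
Apply (\ref{eq:hp}) to $u$ and $c$; then $c_i\in H_{j+i-1}$. If $i>d+1$,
this already lies in $H_{j+d+1}$. If $2\leq i\leq d+1$, let $p^t$ be the
largest power of $p$ dividing~$i$. Then $i-1\geq p^t-1\geq t(p-1)$, so
$n_{d-i+1}$ divides $n/p^t$, which divides $\binom ni$ by
(\ref{eq:binom}). The induction hypothesis (ii) now places
$c_i^{\binom ni}$ in $H_{(j+i-1)+(d-i+1)+1}=H_{j+d+1}$. This proves
(\ref{eq:split}), and (i) follows because
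$[u^n,v]=u^{-n}(u[u,v])^n$.

We prove (ii) by a second induction, on $j$. By (\ref{eq:split}), the
elements of $H_j$ that satisfy (ii) form a subgroup, which is normal in
$H$. So it suffices to check normal generators of $H_j$. For $j=2$ we
can take the $[u,v]$ with $u,v\in S$ and $u^{p^a}$ central, and (i) gives
$[u,v]^n\equiv[u^n,v]=e$. For $j>2$ we take the $[u,v]$ with
$u\in H_{j-1}$ and $v\in H$. Then $u^n\in H_{j+d}$ by induction, and (i)
gives $[u,v]^n\equiv[u^n,v]\equiv e\pmod{H_{j+d+1}}$.
\end{proof}

\begin{theorem}[Magidin {\cite[\S3]{magone}}; P.~Hall \cite{hall} for $k<p$]
\label{thm:nec}
Let $G$ be a nontrivial group of class at most $k$, generated by
elements $x_1,\ldots,x_r$ of orders
$p^{\alpha_1}\leq\cdots\leq p^{\alpha_r}$. If $G$ is capable, then $r>1$
and
\[\alpha_r\leq\alpha_{r-1}+\left\lfloor\frac{k-1}{p-1}\right\rfloor.\]
\end{theorem}

\begin{proof}
Write $G=H/Z(H)$, so that $H_{k+2}=\{e\}$. If $G$ were cyclic, $H$ would
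be abelian and $G$ trivial; hence $r>1$. Lift each $x_i$ to $y_i\in H$,
and apply Lemma~\ref{lem:power} with
$S=\{y_1,\ldots,y_r\}\cup Z(H)$, $a=\alpha_{r-1}$, $d=k-1$ and $j=2$.
For $n=n_{k-1}$ and every $v\in H$ we get $[y_r^n,v]=[y_r,v]^n=e$. Thus
$x_r^n=e$, which is the stated inequality.
\end{proof}

\section{$k$-nilpotent products of cyclic $p$-groups, $k<p$}
\label{sec:small}

From now on $G$ is the $k$-nilpotent product of cyclic groups
$\langle x_1\rangle,\ldots,\langle x_r\rangle$ of orders
$q_i=p^{\alpha_i}$, where $1\leq\alpha_1\leq\cdots\leq\alpha_r$. The
constructions and the two lemmas below apply to any $k$.

Let $K$ be the group presented, among groups of class at most $k+1$, by
generators $y_1,\ldots,y_r$ and the relations that each $y_i^{q_i}$ is
central. The subgroup
$N=\langle y_1^{q_1},\ldots,y_r^{q_r}\rangle K_{k+1}$ is central, and
$y_i\mapsto x_i$ identifies $K/N$ with $G$. Therefore $G$ is capable
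provided that
\begin{equation}\label{eq:goal}
Z(K)\cap K_n\subseteq K_{n+1}N\qquad(1\leq n\leq k).
\end{equation}
Indeed, (\ref{eq:goal}) allows us to multiply any central element by
elements of $N$ until it lies in $K_{k+1}$, and so $Z(K)=N$.

\subsection*{A ring of words}

Let $A$ be the quotient of the free associative ring
$\mathbb Z\langle X_1,\ldots,X_r\rangle$ by the ideal generated by the
$q_iX_i$ and all words of length $k+2$. For a nonempty word $w$, let
$q(w)$ be the least $q_i$ such that $X_i$ occurs in~$w$. Additively,
\[A=\mathbb Z\oplus J,\qquad
J=\bigoplus_{1\leq|w|\leq k+1}(\mathbb Z/q(w)\mathbb Z)\,w,\]
where $|w|$ is the length of $w$. The \textit{content} of a word is the
vector $\mu=(\mu_1,\ldots,\mu_r)$ in which $\mu_i$ counts the
occurrences of $X_i$. The ring $A$ is graded by content.

Since $J^{k+2}=0$, the set $1+J$ is a group. For $a\in J^m$ and
$b\in J^n$, where $m,n\geq 1$,
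\begin{equation}\label{eq:magnus}
\begin{split}
[1+a,1+b]&=1+(1+a)^{-1}(1+b)^{-1}(ab-ba)\\
&\equiv 1+ab-ba\pmod{J^{m+n+1}}.
\end{split}
\end{equation}
Hence $(1+J)_n\subseteq1+J^n$, and $1+J$ has class at most $k+1$. By
(\ref{eq:binom}), $q_i$ divides $\binom{q_i}{t}$ when $t$ is prime to
$p$, so
\begin{equation}\label{eq:qpower}
(1+X_i)^{q_i}=1+\binom{q_i}{p}X_i^p\qquad\text{if }k\leq p.
\end{equation}

Let $\Lambda=\bigoplus_n G_n/G_{n+1}$ be the Lie ring of $G$, and let
$\xi_i=x_iG_2$. To a word $w=X_{i_1}\cdots X_{i_n}$ we attach three
left-normed commutators:
\[y_w=[y_{i_1},\ldots,y_{i_n}]\in K,\qquad
\xi_w=[\xi_{i_1},\ldots,\xi_{i_n}]\in\Lambda,\qquad
\lambda(w)\in A,\]
where $\lambda(X_i)=X_i$ and
$\lambda(wX_i)=\lambda(w)X_i-X_i\lambda(w)$. As $q_i\xi_i=0$, we have
$q(w)\xi_w=0$. In particular, $\Lambda$ is additively a $p$-group.

\begin{lemma}\label{lem:commute}
Let $u\in A$ be a linear combination of words with a common content and
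of length at most $k$. Suppose that these words involve $X_s$ and at
least one other letter. If $uX_s=X_su$, then $u=0$.
\end{lemma}

\begin{proof}
Let $a_w$ be the coefficient of $w$ in $u$. The words $w$ of the given
content, and the words $wX_s$, all have the same additive order, so we
may compare the coefficients of $wX_s$ in $uX_s$ and in $X_su$. If $w$
does not begin with $X_s$, we find $a_w=0$. If $w=X_sv$, we find
$a_w=a_{vX_s}$. Since $v$ involves another letter, the initial run of
$X_s$'s is shorter in $vX_s$ than in $w$. Induction on the length of
this run gives $a_w=0$ for all~$w$.
\end{proof}

\begin{lemma}[cf.\ Dynkin--Specht--Wever]\label{lem:dsw}
Let $\mu$ be a content with some entry $\mu_s$ prime to $p$, and let
$c_w$ be integers indexed by the words of content $\mu$. If
$\sum c_w\lambda(w)=0$ in $A$, then $\sum c_w\xi_w=0$ in $\Lambda$.
\end{lemma}

\begin{proof}
Define an additive map $\theta\colon J\to\Lambda$ by $\theta(w)=\xi_w$
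if $w$ begins with $X_s$, and $\theta(w)=0$ otherwise. This is well
defined because $q(w)\xi_w=0$. For $a\in J$ we have
$\theta(aX_i)=[\theta(a),\xi_i]$, so the Jacobi identity and induction
on $|w|$ give $\theta(a\lambda(w))=[\theta(a),\xi_w]$. Consequently
\[\theta(\lambda(wX_i))
=[\theta(\lambda(w)),\xi_i]+[\xi_w,\theta(X_i)].\]
The last term is $\xi_{wX_i}$ if $i=s$, and zero otherwise. By induction
again, $\theta(\lambda(w))=m\xi_w$, where $m$ is the number of
occurrences of $X_s$ in $w$. Applying $\theta$ to the given relation
yields $\mu_s\sum c_w\xi_w=0$, and $\mu_s$ can be cancelled in a
$p$-group.
\end{proof}

\begin{theorem}[Magidin \cite{magone,magtwo}; Baer \cite{baer} for $k=1$]
\label{thm:small}
Let $k<p$. The $k$-nilpotent product $G$ of cyclic groups of orders
$1<p^{\alpha_1}\leq\cdots\leq p^{\alpha_r}$ is capable if and only if
$r>1$ and $\alpha_{r-1}=\alpha_r$.
\end{theorem}

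\begin{proof}
The conditions are necessary by Theorem~\ref{thm:nec}. Assume that they
hold; we verify (\ref{eq:goal}). Since $p\geq k+1$, the element
$X_i^p\in J^{k+1}$ is central in $A$. By (\ref{eq:qpower}) there is thus
a homomorphism $\varphi\colon K\to1+J$ with $\varphi(y_i)=1+X_i$.

Let $g\in Z(K)\cap K_n$, where $1\leq n\leq k$, and write
$g\equiv\prod_{|w|=n}y_w^{c_w}\pmod{K_{n+1}}$. For each content $\mu$ of
length $n$, put
\[u_\mu=\sum c_w\lambda(w),\qquad\eta_\mu=\sum c_w\xi_w,\]
the sums being over the words of content $\mu$. The image of $g$ in
$G_n/G_{n+1}$ is $\sum_\mu\eta_\mu$, so it suffices to show that every
$\eta_\mu$ is zero. By (\ref{eq:magnus}),
$\varphi(g)\equiv1+\sum_\mu u_\mu\pmod{J^{n+1}}$; thus $u_\mu$ is the
component of $\varphi(g)$ of content $\mu$. Now $\varphi(g)$ commutes
with $X_j=\varphi(y_j)-1$, and $A$ is graded, so
\begin{equation}\label{eq:central}
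u_\mu X_j=X_ju_\mu\qquad(1\leq j\leq r).
\end{equation}

If $n=1$, then $u_\mu=cX_i$ and $\eta_\mu=c\xi_i$ for some $c$ and $i$.
By hypothesis there is $j\neq i$ with $q_j\geq q_i$. The coefficient of
$X_iX_j$ in (\ref{eq:central}) shows that $q_i$ divides $c$, so
$\eta_\mu=0$.

Let $n\geq2$. If $\mu$ involves only one letter, then $\eta_\mu=0$
because $[\xi_i,\xi_i]=0$. Otherwise let $X_s$ be a letter that it
involves, so that $0<\mu_s<p$. Then $u_\mu=0$ by (\ref{eq:central}) and
Lemma~\ref{lem:commute}, and $\eta_\mu=0$ by Lemma~\ref{lem:dsw}.
\end{proof}

\section{The case $k=p$}\label{sec:kp}

When $k=p$, the elements (\ref{eq:qpower}) need not be central in $A$.
We make them central by factoring out the additive subgroup $B$ spanned
by the elements
\[b_{ij}=\binom{q_i}{p}\bigl(X_i^pX_j-X_jX_i^p\bigr).\]
Since $B\subseteq J^{k+1}$, it is an ideal, and $A/B$ is graded by
content. By (\ref{eq:binom}), $q_i/p$ divides $\binom{q_i}{p}$, so
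$b_{ij}=0$ if $q_j<q_i$; also $b_{ii}=0$. Call a content
\textit{exceptional} if it is that of a word $X_i^pX_j$ with $i\neq j$
and $q_i\leq q_j$. In all other contents the rings $A$ and $A/B$ agree.

\begin{theorem}[Magidin: \cite{magone} for $p=2$, \cite{magtwo} in general]
\label{thm:kp}
The $p$-nilpotent product $G$ of cyclic groups of orders
$1<p^{\alpha_1}\leq\cdots\leq p^{\alpha_r}$ is capable if and only if
$r>1$ and $\alpha_r\leq\alpha_{r-1}+1$.
\end{theorem}

\begin{proof}
Again only sufficiency needs proof. By (\ref{eq:qpower}),
$y_i\mapsto1+X_i$ defines a homomorphism $\varphi$ from $K$ to the units
of $A/B$. Take $g$, $n$, $u_\mu$ and $\eta_\mu$ as in the proof of
Theorem~\ref{thm:small}; we must show that $\eta_\mu=0$. Each component
of $\varphi(g)$ commutes with each $X_j$ in $A/B$. Hence
(\ref{eq:central}) holds in $A$ whenever adjoining $X_j$ to $\mu$ does
not produce an exceptional content.

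\smallskip
\textit{Case $n=1$.} Exceptional contents have length $p+1>2$, so the
earlier argument applies unless $u_\mu=cX_r$ and $q_r=pq_{r-1}$. In that
case the coefficient of $X_rX_{r-1}$ shows that $q_{r-1}$, and hence
$p$, divides $c$. Setting $X_1=\cdots=X_{r-1}=0$ maps $A/B$ to a
commutative ring and sends $\varphi(g)$ to $(1+X_r)^c$. So
$\binom cpX_r^p$ is a component of $\varphi(g)$, and commutes with
$X_{r-1}$. The content of $X_r^pX_{r-1}$ is not exceptional, and
therefore $q_{r-1}$ divides
\[\binom cp=\frac cp\cdot\frac{(c-1)(c-2)\cdots(c-p+1)}{(p-1)!}.\]
The second factor is prime to $p$. Thus $q_r$ divides $c$, and
$\eta_\mu=c\xi_r=0$.

\smallskip
\textit{Case $n\geq2$.} As before, we may assume that $\mu$ involves at
least two letters. Among those that occur least often, let $X_s$ have
the largest index; note that $0<\mu_s<n\leq p$. If adjoining $X_s$ to
$\mu$ gives a content that is not exceptional, then
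Lemmas~\ref{lem:commute} and~\ref{lem:dsw} show that $\eta_\mu=0$.

Suppose that it gives an exceptional content. As $X_s$ then occurs more
than once, $\mu$ is the content of $X_s^{p-1}X_j$ with $j\neq s$ and
$q_s\leq q_j$. The choice of $s$ forces $p=2$ and $j<s$. So $k=n=2$,
$q_j=q_s$, and $\eta_\mu=c[\xi_s,\xi_j]$, where
$c=c_{X_sX_j}-c_{X_jX_s}$. It remains to show that $q=q_s$ divides $c$.

For this we use a different image of $K$. Let
\[M=\mathbb Z[T]/(\nu,T^3),\qquad\nu=1+(1+T)+\cdots+(1+T)^{q-1},\]
and let $W=M\rtimes\langle x\rangle$, where $x$ has order $q$ and acts
on the additive group of $M$ as multiplication by $1+T$. Then
$[m,x]=Tm$ for $m\in M$, so $W_2=TM$, $W_3=T^2M$, and $W$ has class at
most~$3$. Let $b\in W$ be the element $1$ of $M$. Since $\nu=0$ in $M$,
we have $(xb)^q=e$. Hence there is a homomorphism $K\to W$ sending $y_j$
to $x$, $y_s$ to $xb$, and the other generators to $e$. As $[xb,x]=T$,
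the image of $g$ lies in $cT+T^2M$. It commutes with $x$, so $cT^2=0$ in
$M$; that is,
\[cT^2\equiv\nu\cdot(f_0+f_1T+f_2T^2)\pmod{T^3}\]
for some integers $f_i$. The constant term of $\nu$ is $q$, so
$f_0=f_1=0$ and $c=qf_2$, as required.
\end{proof}

\end{document}
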